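\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{bbm}

\title[Identifiability of gene networks with feedback]{Identifiability of multistate promoter networks with feedback from stationary mRNA and protein levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\on}{{\rm on}}
\newcommand{\off}{{\rm off}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}

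\begin{abstract}
We consider stochastic networks of any number of genes, each with a hidden multistate promoter whose switching rates depend on the protein levels. Suppose that the states of each promoter transcribe at distinct rates and that the switching rates are bounded functions of Hill type. We prove that, given the mRNA degradation rates, the stationary joint distribution of mRNA and protein counts determines the whole network: the promoter states, the kinetic constants, the feedback functions, and hence the directed regulatory graph. Cycles and self-regulation are allowed, no parameter values are excluded, and no time series or interventions are used. For on-off promoters with rates bounded above and below, we prove the same without assuming any functional form for the feedback. Consistency of Bayesian selection of the network follows.
\end{abstract}

\maketitle

\section{Introduction}

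Counting the mRNA and protein molecules of a cell usually destroys it. Such readings (cf. \cite{Albayrak}) therefore form a `snapshot' of a population, commonly modeled as a sample from a stationary distribution. From the snapshot one would like to learn the mechanism: which states a promoter has, how it moves among them, and which proteins control these moves.

The model considered here is a Markov process $(E,M,P)=(E_g,M_g,P_g)_{g=1}^d$ describing $d$ genes. The promoter $E_g$ of gene $g$ moves in a finite set and fixes the rate at which mRNA $M_g$ is made. Each mRNA molecule degrades at rate $\delta_g$ and makes protein $P_g$ at rate $\alpha_g$, and each protein molecule degrades at rate $\gamma_g$. The genes interact through `feedback': the promoter $E_g$ jumps from $i$ to $j$ at a rate $G^g_{i,j}(P)$ which may depend on all the protein levels. The counts $(M,P)$ are observed at one time, and the promoters are not observed.

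For one gene without feedback, the stationary distribution is well understood. It is found in \cite{Peccoud} for mRNA with an on-off promoter, and in \cite{Herbach} for several multistate families. Lippitt, Sethuraman and Tang \cite{LST} give a stick-breaking construction for general promoters, include the protein level, and use the construction for Bayesian estimation and model selection. They leave two matters open. One is identifiability, which they expect from the mRNA level when the transcription rates are distinct. The other is the role of feedback in more general networks.

Networks of on-off promoters with Hill-type feedback are proposed in \cite{HBEG}, in a piecewise deterministic version, as a basis for network inference. There, two-gene networks are recovered numerically through an approximate likelihood, and self-interaction is noted to be especially hard to identify in stationarity. In general a snapshot does not determine dynamics \cite{Weinreb}, and models with several promoter states or with feedback can closely imitate the on-off model \cite{Jiao}; see the review \cite{Miles}. The positive results we know of concern other situations. They treat fully observed transition rates \cite{Enciso}, Gaussian models and approximations \cite{Dettling}, \cite{Grunberg}, or data which include interventions \cite{Meng}, \cite{Saleh}, \cite{Zweig}. Closest in spirit are \cite{Wittenstein}, where flux balance recovers from stationary data a production rate depending on observed species, and \cite{Joly}, where moment constraints on pairs of reporters detect feedback. To our knowledge, it has not been known whether a network with hidden promoters is determined by its stationary distribution.

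The first aim of this article is to show that it is, for any number of genes and promoter states, when the feedback is of Hill type. A second aim is to remove the assumption on the form of the feedback for on-off promoters. A third aim is to draw the consequence for model selection.

\medskip

{\it Aim 1.} In Theorem \ref{thm:hill}, we show that two networks of Hill type with the same mRNA degradation rates and the same stationary law of $(M,P)$ are equal. As in \cite{LST}, the states of a promoter are taken to have distinct transcription rates. Their number need not be known.

No formula for the stationary distribution is available, and we do not use one. Instead, we weight it by $\prod_g z_g^{M_g}y_g^{P_g}$ with all $z_g$ and $y_g$ large. Under this weight, each promoter stays in its most active state apart from brief excursions, and the protein levels are nearly deterministic. An excursion contributes to the generating function an iterated integral in the ratio $z_g/y_g$, which records the states visited. After inverting a Laplace transform, these integrals become hyperlogarithms, which are linearly independent. So the leading discrepancy between two different networks cannot cancel.

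\medskip

{\it Aim 2.} In Theorem \ref{thm:two}, we show that both switching rates of an on-off promoter are determined as functions on $\N_0^d$, with no parametric assumption. The other genes may have any number of states. Here only one mRNA level is made large, and the protein levels are held fixed. The two rates then appear at two successive orders of a balance equation.

\medskip

{\it Aim 3.} In Corollary \ref{cor:bayes}, we deduce that the posterior probability of the true regulatory graph and the true numbers of promoter states tends to one, for almost every network under the prior.

\medskip

Section \ref{sec:def} contains the definitions, and Section \ref{sec:main} the two theorems with a discussion of their hypotheses. Bayesian inference is treated in Section \ref{sec:bayes}. In Section \ref{sec:char}, we develop the generating function estimates common to both proofs, which are then given in Sections \ref{sec:hill} and \ref{sec:two}. Section \ref{sec:conc} lists what remains open.

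\section{Promoter networks with feedback and other definitions}
\label{sec:def}

\subsection{Notation and conventions}
We use the following throughout.
\begin{enumerate}[$\bullet$]
\item $\N_0=\{0,1,2,\ldots\}$, and $1_g$ is the $g$th unit vector of $\R^d$.
\item $p^a=\prod_g p_g^{a_g}$ for $a\in\R^d$, with $0^0=1$.
\item Measures on a countable set are row vectors. If $\nu$ is a signed measure, $f$ a function and $L$ a generator, then $f\nu$ is the pointwise product and $\nu L$ the matrix product.
\item $C$ and $c$ are positive constants which may change from line to line. They never depend on the large parameter of an argument.
\end{enumerate}

\subsection{The network process}
Since the states of a promoter have distinct transcription rates, we name each state by its rate. This also removes the ambiguity of relabeling.

\begin{defi}[Promoter network]\label{def:net}
A network of $d$ genes consists, for each gene $g$, of
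\begin{enumerate}[(i)]
\item a finite set $\X_g\subset[0,\infty)$ whose largest element $\beta_g$, the top state, is positive;
\item constants $\delta_g,\alpha_g,\gamma_g>0$;
\item irreducible generator matrices $G^g(p)$ on $\X_g$, for $p\in\N_0^d$, with entries bounded in $p$.
\end{enumerate}
The network process is the Markov jump process $(E(t),M(t),P(t))$ on $\prod_g\X_g\times\N_0^d\times\N_0^d$ which, from the state $(e,m,p)$, makes for each $g$ the moves
$$\begin{array}{lcl}
e_g\to j & \text{at rate} & G^g_{e_g,j}(p),\quad j\neq e_g,\\
m_g\to m_g+1,\quad m_g\to m_g-1 & \text{at rates} & e_g,\quad \delta_gm_g,\\
p_g\to p_g+1,\quad p_g\to p_g-1 & \text{at rates} & \alpha_gm_g,\quad \gamma_gp_g.
\end{array}$$
The regulatory graph has an edge $h\to g$, where possibly $h=g$, when $G^g(p)$ depends on $p_h$.
\end{defi}

The next fact is standard. A proof is included in Section \ref{sec:char}.

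\begin{prop}\label{prop:stat}
The network process is irreducible and positive recurrent. Its stationary distribution $\pi$ has all exponential moments.
\end{prop}

Write $\pi_e(m,p)=\pi(e,m,p)$. We call $\mu=\sum_e\pi_e$, the stationary law of $(M,P)$, the \emph{snapshot distribution}. For $e\in[0,\infty)^d$, let $L^e$ be the generator of $(M,P)$ when the transcription rates are held at $e$. Let
$$G_{e',e}(p)=\sum_g G^g_{e'_g,e_g}(p)\,\mathbbm 1(e'_h=e_h\text{ for all }h\ne g)$$
be the joint generator of the promoters. Then stationarity is the system of balance equations
\begin{equation}\label{eq:balance}
\pi_eL^e+\sum_{e'}G_{e',e}\,\pi_{e'}=0 .
\end{equation}

\begin{defi}[Hill type]
A function on $\N_0^d$ is of Hill type if it is a quotient of two finite sums $\sum_a c_ap^a$, with $c_a\in\R$ and $a\in[0,\infty)^d$, and the denominator does not vanish on $\N_0^d$. A network is of Hill type if all its switching rates are.
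\end{defi}

This class contains the bounded rational functions without poles on $\N_0^d$, the Hill functions $(k_0+k_1p_h^n)/(1+Kp_h^n)$ with real $n>0$, and the interaction functions in equation (10) of \cite{HBEG}. It is closed under sums, differences and products.

\section{Identifiability from stationary mRNA and protein levels}
\label{sec:main}

When two networks on the same $d$ genes are compared, a tilde marks the objects of the second.

\begin{theorem}\label{thm:hill}
Consider two networks of Hill type with $\delta_g=\tilde\delta_g$ for all $g$. If $\mu=\tilde\mu$, then the networks are equal: for every $g$,
$$\X_g=\tilde\X_g,\qquad \alpha_g=\tilde\alpha_g,\qquad\gamma_g=\tilde\gamma_g,\qquad G^g(p)=\tilde G^g(p)\ \text{ for all }p\in\N_0^d .$$
\end{theorem}

In words, one stationary snapshot determines the generator of the process. It therefore determines the regulatory graph, the direction and sign of each interaction, and the law of entire trajectories. The exponents and the number of terms in the feedback functions need not be known in advance.

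For the second result, we say that a network has \emph{basal rates} if each off-diagonal entry of each $G^g$ either vanishes identically or is bounded below by a positive constant.

\begin{theorem}\label{thm:two}
Consider two networks with $\delta_h=\tilde\delta_h$ for all $h$ and $\mu=\tilde\mu$, the first of which has basal rates. Then $(\beta_h,\alpha_h,\gamma_h)=(\tilde\beta_h,\tilde\alpha_h,\tilde\gamma_h)$ for all $h$. If gene $g$ has two promoter states in both networks, and $\min\X_g=\min\tilde\X_g$, then
$$G^g(p)=\tilde G^g(p)\quad\text{for all }p\in\N_0^d .$$
\end{theorem}

In particular, consider on-off networks, those with $\X_g=\{0,\beta_g\}$ for all $g$, whose switching rates are \emph{arbitrary} functions of $p$ bounded between positive constants. Such a network is determined by its snapshot distribution and its mRNA degradation rates.

Both theorems persist if each molecule is detected independently with a known positive probability. Indeed, this thinning makes an invertible affine substitution in the generating function of $\mu$, which is entire.

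\subsection{On the hypotheses}
Some rates must be given, since multiplying all rates by a constant does not change $\pi$, and non-interacting genes can be rescaled separately. Some condition on the transcription rates is needed to count states, since a state can always be split into two indistinguishable copies. The next example shows that it matters that promoters respond to proteins only, and that mRNA lies between promoter and protein.

\begin{ex}
\rm
Take two independent on-off genes with constant rates, so that $\pi=\pi^1\otimes\pi^2$. For both states $i$ of the first promoter, increase the rate of leaving $i$ by
$$\mathbbm 1(m_1=p_1=p_2=0)/\pi^1(i,0,0).$$
The added probability fluxes are equal in the two directions, so $\pi$ remains stationary. Yet the second gene now regulates the first. Thus, if a promoter could respond to its own mRNA count, not even $\pi$ would determine the graph. The same construction, with $m_1$ deleted, applies to models in which promoters make protein directly.
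\end{ex}

\section{Bayesian inference}
\label{sec:bayes}

Fix $d$ and $(\delta_g)$. A network is described by the numbers $|\X_g|$ and a sequence of real numbers, so networks are points of a Polish space.

\begin{cor}\label{cor:bayes}
Let $\mathcal C$ be a Borel set consisting either of networks of Hill type or of on-off networks with basal rates, and let $\Pi$ be a prior on $\mathcal C$. Let the data be $n$ independent samples from the snapshot distribution of the true network. For $\Pi$-almost every true network, almost surely as $n\to\infty$, the posterior probability of each of its neighborhoods tends to one. So does the posterior probability of its regulatory graph and its numbers of promoter states.
\end{cor}

\begin{proof}
We use Doob's argument \cite{Doob}. The map from networks to $\mu$ is Borel. Indeed, it is continuous on networks whose switching rates have a common bound, because \eqref{eq:upper} below gives tightness and \eqref{eq:balance} passes to the limit. By Theorems \ref{thm:hill} and \ref{thm:two}, the map is injective on $\mathcal C$, so it has a Borel inverse by the Lusin--Souslin theorem. Since $\mu$ is the limit of the empirical distributions, the true network is almost surely a measurable function of the infinite sample. By martingale convergence, the posterior probability of a Borel set $S$ tends to the indicator that the true network lies in $S$. Apply this to a countable base of open sets, and to the countably many sets which specify the graph and the numbers $|\X_g|$.
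\end{proof}

\section{Generating functions along characteristics}
\label{sec:char}

\subsection{The characteristic flow}
The formulas of this subsection for a constant promoter are classical (cf. \cite{Bokes}, \cite{Shah}). Fix a gene and drop its index. Given $z,y>0$, put $u=z-1$ and $x=\alpha(y-1)/\gamma$, and solve for $s\geq0$
\begin{equation}\label{eq:flow}
x(s)=xe^{-\gamma s},\qquad u'(s)=-\delta u(s)+\gamma x(s)\big(1+u(s)\big),\qquad u(0)=u.
\end{equation}
Set $z(s)=1+u(s)$ and $y(s)=1+\gamma x(s)/\alpha$. For a single transcript of age $s$, the number $z(s)$ is the generating function at $(z,y)$ of its survival indicator and its number of living proteins. In particular, $z(s)$ increases with $z$ and $y$. Since $\gamma x(s)\geq-\alpha$, we also have $z(s)\geq ze^{-(\delta+\alpha)s}$. Explicitly,
$$u(s)=ue^{-\delta s+x-x(s)}+\int_0^s\gamma x(r)e^{-\delta(s-r)+x(r)-x(s)}dr .$$
It follows that
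\begin{equation}\label{eq:ubound}
|u(s)|\le e^{|x|}\big(|u|+\gamma|x|s\big)e^{-\min(\delta,\gamma)s}
\end{equation}
and that
\begin{equation}\label{eq:Lambda}
\Lambda(u,x):=\int_0^\infty u(s)\,ds=uA(x)+\int_0^xA(r)\,dr,\qquad A(x):=\int_0^\infty e^{-\delta s+x(1-e^{-\gamma s})}ds .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
Irreducibility is clear, since each $G^g(p)$ is irreducible and $\beta_g>0$. Start without molecules. Let transcripts of gene $g$ arrive at the constant rate $\beta_g$, and keep a transcript arriving at time $t$, together with its proteins, with probability $E_g(t)/\beta_g$. The molecules kept form the network process. Without thinning, the generating function at time $t$ is $\exp\sum_g\beta_g\int_0^tu_g(s)ds$. Hence the process does not explode and its laws are tight, so it is positive recurrent. By Fatou's lemma, in stationarity,
\begin{equation}\label{eq:upper}
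\EE\prod_g z_g^{M_g}y_g^{P_g}\le\exp\sum_g\beta_g\Lambda_g(u_g,x_g)\qquad\text{when all }z_g,y_g\geq1 .
\end{equation}
This gives all exponential moments.
\end{proof}

\subsection{Transport of measures}
Given initial values $(z_g,y_g)_{g=1}^d$, define
$$W_s(m,p)=\prod_g z_g(s)^{m_g}y_g(s)^{p_g}\exp\Big(-\beta_g\int_s^\infty u_g(r)dr\Big),\qquad \kappa_e(s)=\sum_g(\beta_g-e_g)u_g(s).$$
A direct computation from \eqref{eq:flow} gives $L^eW_s=\partial_sW_s-\kappa_e(s)W_s$. For a signed measure $\nu$ on $\N_0^d\times\N_0^d$, write
$$\br{\nu}_s=\sum_{m,p}W_s(m,p)\nu(m,p).$$
All measures below have all exponential moments, which justifies differentiating and rearranging such sums. A prime will denote the derivative in $s$.

\begin{lemma}\label{lem:transport}
Suppose $\nu L^e+\rho=0$. Let $V>0$ have at most exponential growth and depend only on genes with $z_h=y_h=1$; for instance, $V=1$. Then
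\begin{align}
-\br{V\nu}_s'&=-\kappa_e(s)\br{V\nu}_s+\br{(L^eV)\nu}_s+\br{V\rho}_s,\label{eq:tr}\\
-\br{V|\nu|}_s'&\le-\kappa_e(s)\br{V|\nu|}_s+\br{(L^eV)|\nu|}_s+\br{V|\rho|}_s.\label{eq:kato}
\end{align}
\end{lemma}

\begin{proof}
Since $V$ and $W_s$ involve different genes, $L^e(VW_s)=V(\partial_sW_s-\kappa_eW_s)+W_sL^eV$. Summing against $\nu$ gives \eqref{eq:tr}. The off-diagonal entries of $L^e$ are nonnegative, so the triangle inequality gives $|\nu|L^e\geq-|\rho|$ at every point. Summing the same identity against $|\nu|$ then gives \eqref{eq:kato}.
\end{proof}

Apply \eqref{eq:tr} to \eqref{eq:balance} and sum over $e$. The switching terms cancel, leaving
\begin{equation}\label{eq:total}
\br{\mu}_s'=\sum_e\kappa_e(s)\br{\pi_e}_s .
\end{equation}
The left side is observable, while the right side involves the hidden states. Let $\beta=(\beta_1,\ldots,\beta_d)$ be the state in which all promoters are on top. Note that $\kappa_\beta=0$.

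\begin{lemma}\label{lem:growth}
There is a constant $C$, not depending on $(z_g,y_g)$ or on $s\geq0$, such that
$$\br{\pi_\beta}_s\le e^{Cs}\br{\pi_\beta}_0,\qquad \br{\pi_\beta}_0\geq\exp\Big(-C\sum_g\big(1+|x_g|+\log(1+z_g)\big)\Big),\qquad\br{\mu}_s\le C .$$
\end{lemma}

\begin{proof}
By \eqref{eq:tr}, $\br{\pi_\beta}_s'\le\br{|G_{\beta,\beta}|\pi_\beta}_s\le C\br{\pi_\beta}_s$, which gives the first bound. By \eqref{eq:ubound}, all the integrals $\int_T^\infty|u_g|$ are at most $1$ for $T=C\sum_g(1+|x_g|+\log(1+z_g))$. Then $\br{\pi_\beta}_T\geq\pi_\beta(0,0)e^{-\sum_g\beta_g}$, and the second bound follows from the first. Finally, $u_g(s)$ is bounded below by its value for $z_g=y_g=0$, which is negative and integrable. So \eqref{eq:total} gives $\br\mu_s'\geq-k(s)\br\mu_s$ for a fixed integrable $k\geq0$. As $\br\mu_s\to1$ when $s\to\infty$, the third bound follows.
\end{proof}

\subsection{The kinetic constants}
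Take $z_h=y_h=1$ for $h\ne g$. Lemma \ref{lem:growth} and \eqref{eq:Lambda} show that
\begin{equation}\label{eq:tail}
\log\EE\big[z^{M_g}y^{P_g}\big]=\beta_gA_g(x)z+O(\log z)\qquad\text{as }z\to\infty,
\end{equation}
uniformly for bounded $y>0$, where $x=\alpha_g(y-1)/\gamma_g$.

\begin{prop}\label{prop:const}
In any network, $\mu$ and $\delta_g$ determine $\beta_g$, $\alpha_g$ and $\gamma_g$.
\end{prop}

\begin{proof}
Stationarity gives $\alpha_g\EE M_g=\gamma_g\EE P_g$, so $\alpha_g/\gamma_g$ is determined. Then \eqref{eq:tail} determines the function $\beta_gA_g$ near $0$. It remains to note that $A_g(0)=1/\delta_g$ and $A_g'(0)/A_g(0)=\gamma_g/(\delta_g+\gamma_g)$.
\end{proof}

\section{Excursions from the top state and proof of Theorem \ref{thm:hill}}
\label{sec:hill}

By Proposition \ref{prop:const}, the two networks have the same constants $\beta_g,\alpha_g,\gamma_g$, and so the same $W_s$. Place both on the state sets $\X_g\cup\tilde\X_g$, giving rate zero and stationary mass zero to the states which a network lacks. The balance equations remain true. Put
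$$H^g=\tilde G^g-G^g,\qquad H=\tilde G-G,\qquad \Delta_e=\tilde\pi_e-\pi_e .$$

It is enough to show that $H^g_{i,j}\equiv0$ for all $g$, all $i\in\X_g$ and all $j$. For then the states reachable from $\beta_g$ are the same in both networks, so $\X_g=\tilde\X_g$ by irreducibility, and $G^g=\tilde G^g$. We suppose that one of these entries does not vanish identically, and derive a contradiction.

\subsection{Choice of the weights}
The entries of all the $G^g$ and $H^g$ are of Hill type. Fix a representation of each, and let $\mathcal E\subset\R^d$ be the countable additive group generated by the exponents which occur. Choose $\omega\in(0,\infty)^d$ with $\omega\cdot a\neq0$ for all nonzero $a\in\mathcal E$. In each numerator and denominator, one monomial then dominates in the direction $\omega$. So, for each entry $R\not\equiv0$, there are $c(R)\ne0$ and $a(R)\in\mathcal E$ such that, as $N\to\infty$,
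\begin{equation}\label{eq:mono}
R(p)=\big(c(R)+o(1)\big)p^{a(R)}\quad\text{uniformly over }\log p_g=N\omega_g+O(\log N),\ 1\le g\le d .
\end{equation}

Let $\lambda_g=\gamma_g\omega_g$, fix $\zeta\in(0,\infty)^d$, and start the flow from
$$x_g=N\omega_g,\qquad u_g=N\lambda_g\zeta_g .$$
Limits in this section are as $N\to\infty$, and constants may depend on $\zeta$. Let $\kappa(s)=\min_{e\ne\beta}\kappa_e(s)$. From \eqref{eq:flow},
\begin{equation}\label{eq:kappa}
\kappa(s)\geq cNe^{cNs}\ \text{ on }[0,1],\qquad u_g(\tau/N)/N\to\lambda_g\zeta_ge^{\lambda_g\tau}\ \text{ locally uniformly in }\tau\geq0 .
\end{equation}

The substitution $t=e^{-\gamma s}$ in \eqref{eq:Lambda} shows that, as $x\to\infty$,
\begin{equation}\label{eq:asym}
A(x)\sim\gamma^{-1}\Gamma(\delta/\gamma)x^{-\delta/\gamma}e^x,\qquad\Lambda(u,x)\sim(1+u)A(x)\ \text{ uniformly in }u\geq0 .
\end{equation}
Write $\Lambda_g=\Lambda_g(u_g,x_g)$ and $\bar p_g=\beta_gx_g\Lambda_g$. Then $\log\bar p_g=N\omega_g+O(\log N)$. The next lemma locates the protein levels under the weight $W_s$.

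\begin{lemma}\label{lem:conc}
There are $r_N\to0$ such that, for large $N$ and all $s\in[0,1]$, the measure $W_s\mu$ gives mass at most $e^{-N^2}$ to the set where $|p_ge^{\gamma_gs}/\bar p_g-1|>r_N$ for some $g$.
\end{lemma}

\begin{proof}
The logarithmic derivative of $\Lambda_g(u_g(s),x_g(s))=\int_s^\infty u_g$ is at most $1/A_g(x_g(s))$ in absolute value. Hence $\Lambda_g(u_g(s),x_g(s))\sim\Lambda_g$ uniformly on $[0,1]$. Fix $t\in\R$. Multiplying $y_g(s)$ by $e^{t/x_g(s)}$ changes $x_g(s)$ to $x_g(s)+t+o(1)$. By \eqref{eq:upper} and \eqref{eq:asym},
$$\br{e^{tp_g/x_g(s)}\mu}_s\le\exp\big\{\beta_g\Lambda_g(e^t-1+o(1))\big\}.$$
Here $p_g/x_g(s)=\beta_g\Lambda_g\cdot p_ge^{\gamma_gs}/\bar p_g$. For fixed $r\in(0,1)$, Markov's inequality with $t=\log(1\pm r)$ bounds the mass of $\{|p_ge^{\gamma_gs}/\bar p_g-1|>r\}$ by $2e^{-c_r\Lambda_g}$, where $c_r>0$. Since $\Lambda_g\geq e^{cN}$, we may let $r$ tend to zero slowly.
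\end{proof}

By Lemma \ref{lem:growth}, $\br{\pi_\beta}_0\geq e^{-CN}$. For the rest of the section we divide $W_s$ by this number, so that
$$\br{\pi_\beta}_0=1,\qquad\br{\pi_\beta}_s\le e^{Cs},\qquad\br\mu_s\le e^{CN}.$$
Call a quantity \emph{negligible} if it is $O(e^{-KN})$ for every $K$. For an entry $R\not\equiv0$, put $[R]=\bar p^{\,a(R)}$, and put $[R]=c(R)=0$ if $R\equiv0$. As $R$ is bounded, $[R]\le1$ for large $N$. By \eqref{eq:mono} and Lemma \ref{lem:conc}, for $0\le\nu\le\mu$ and up to negligible errors,
\begin{equation}\label{eq:freeze}
\br{|R|\nu}_s\le C[R]\br\nu_s\ \text{ on }[0,1],\qquad \br{R\nu}_{\tau/N}=\big(c(R)+o(1)\big)[R]\br\nu_{\tau/N}\ \text{ for fixed }\tau .
\end{equation}

Call a sequence $\bar p^{\,a}N^{-r}$, with $a\in\mathcal E$ and $r\in\mathbb Z$, a \emph{scale}. Every scale lies between $e^{-CN}$ and $e^{CN}$ for some $C$. By the choice of $\omega$, the ratio of two scales with different $(a,r)$ tends to $0$ or $\infty$. Thus scales are totally ordered, and the order does not depend on $\zeta$.

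\subsection{Two estimates for short excursions}
Let $[g,j]$ be the promoter state with $e_g=j$ and $e_h=\beta_h$ for $h\neq g$. When $g$ is understood, write $b_j=\beta_g-j$. For $b>0$, define
$$(\cS_bf)(\xi)=\int_\xi^\infty e^{-b(\xi'-\xi)}f(\xi')\frac{d\xi'}{\xi'},\qquad\xi>0 .$$

\begin{lemma}\label{lem:exc}
Let $\theta=\theta_N\geq e^{-CN}$.
\begin{enumerate}[(a)]
\item Fix $s_0\in(0,1/2]$. Suppose $0\le X\le e^{CN}$ and $-X'\le-(\kappa-CN)X+N\theta$ on $[0,2s_0]$. Then $X=O(\theta)$ uniformly on $[0,s_0]$.
\item Suppose $e\ne\beta$, $\nu L^e+\rho=0$, $|\nu|\le\mu$, and $|\br\rho_s|\le C\theta$ on $[0,1/4]$. Then $\br\nu_0=O(\theta/N)$. If moreover $e=[g,j]$ and $\br\rho_{\tau/N}/\theta\to f(\zeta_ge^{\lambda_g\tau})$ for each $\tau\geq0$, then for each $\tau\geq0$,
$$N\br\nu_{\tau/N}/\theta\to\lambda_g^{-1}(\cS_{b_j}f)(\zeta_ge^{\lambda_g\tau}).$$
\end{enumerate}
\end{lemma}

\begin{proof}
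By \eqref{eq:kappa}, $\int_s^r\kappa\geq e^{cN(r-s)}-1$ for $0\le s\le r\le1$. In (a), integration from $s\le s_0$ to $2s_0$ gives
$$X(s)\le X(2s_0)\exp\big(CNs_0\cdot2+1-e^{cNs_0}\big)+\theta\int_0^\infty\exp\big(C\tau+1-e^{c\tau}\big)d\tau ,$$
and the first term is negligible. In (b), for $s\le1/8$ and up to a negligible error, \eqref{eq:tr} gives
$$\br\nu_s=\int_s^{1/4}\exp\Big(-\int_s^r\kappa_e\Big)\br\rho_r\,dr .$$
This yields the bound. For the limit, put $s=\tau/N$ and $r=\tau'/N$. By \eqref{eq:kappa}, the inner integral tends to $b_j\zeta_g(e^{\lambda_g\tau'}-e^{\lambda_g\tau})$. Apply dominated convergence, and substitute $\xi'=\zeta_ge^{\lambda_g\tau'}$.
\end{proof}

\subsection{The weight of each promoter state}
In this subsection we consider the first network only. For $i\in\X_g$, let $w^g_i$ be the largest of the scales
$$\prod_{l=1}^r\frac{[G^g_{i_{l-1},i_l}]}{N},$$
over paths $\beta_g=i_0,i_1,\ldots,i_r=i$ along off-diagonal entries which do not vanish identically. Such paths exist by irreducibility. Each factor is at most $1/N$, so the maximum is attained on a path without repeated states. We have $w^g_{\beta_g}=1$, $w^g_i\le1/N$ for $i\ne\beta_g$, and
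\begin{equation}\label{eq:tight}
w^g_k[G^g_{k,i}]\le Nw^g_i\qquad\text{for }k\ne i .
\end{equation}
Call $k\to i$ \emph{tight} if equality holds. Each $i\ne\beta_g$ receives a tight edge, and $w^g$ strictly decreases along tight edges. Define $\phi^g_{\beta_g}=1$ and, recursively for $i\neq\beta_g$,
\begin{equation}\label{eq:phi}
\phi^g_i=\lambda_g^{-1}\sum_{k\to i\text{ tight}}c(G^g_{k,i})\,\cS_{b_i}\phi^g_k .
\end{equation}
The coefficients in \eqref{eq:phi} are positive, and they do not depend on $\zeta$. Put $w_e=\prod_gw^g_{e_g}$.

\begin{lemma}\label{lem:weights}
We have $\br{\pi_e}_s\le Cw_e$ on $[0,1/2]$ for all $e\in\prod_g\X_g$. Moreover, for $i\in\X_g$ and $\tau\geq0$,
$$\br{\pi_{[g,i]}}_{\tau/N}\big/w^g_i\to\phi^g_i(\zeta_ge^{\lambda_g\tau}).$$
\end{lemma}

\begin{proof}
Let $Y(s)=\sum_{e\ne\beta}\br{\pi_e}_s/w_e$. Apply \eqref{eq:tr} to \eqref{eq:balance} and discard the diagonal switching terms, which are nonpositive. By \eqref{eq:freeze}, \eqref{eq:tight} and $\br{\pi_\beta}_s\le e^{Cs}$,
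$$-Y'\le-\kappa Y+CN(Y+1)\qquad\text{on }[0,1].$$
Lemma \ref{lem:exc}(a) gives the first claim. Since $\kappa_\beta=0$, it follows from \eqref{eq:tr} that $\br{\pi_\beta}_s'$ is bounded on $[0,1/2]$. Hence $\br{\pi_\beta}_{\tau/N}\to1$, which is the second claim for $i=\beta_g$.

For the other $i$, we use induction in decreasing order of $w^g_i$. Take $e=[g,i]$, $\rho=\sum_{e'}G_{e',e}\pi_{e'}$ and $\theta=Nw^g_i$. The terms of $\br\rho_s$ with $e'_g=i$ are $O(w^g_i)=o(\theta)$. The others have $e'=[g,k]$ with $k\ne i$, and are $O(w^g_k[G^g_{k,i}])$ up to negligible errors. Such a term is $o(\theta)$ unless $k\to i$ is tight. If it is tight, then at $s=\tau/N$ the term divided by $\theta$ tends to $c(G^g_{k,i})\phi^g_k(\zeta_ge^{\lambda_g\tau})$, by \eqref{eq:freeze} and the induction hypothesis. Lemma \ref{lem:exc}(b) and \eqref{eq:phi} finish the proof.
\end{proof}

\subsection{The leading discrepancy}
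Let $\eta$ be the largest of the scales $w^g_i[H^g_{i,j}]$, over all $g$, $i\in\X_g$ and $j$ with $H^g_{i,j}\not\equiv0$. Diagonal entries are included. Define
$$\varepsilon^g_{i,j}=\lim_{N\to\infty}c(H^g_{i,j})\,w^g_i[H^g_{i,j}]/\eta,\qquad i\in\X_g,\ j\in\X_g\cup\tilde\X_g .$$
These numbers do not depend on $\zeta$, and they are not all zero. Since the rows of $H^g(p)$ sum to zero, \eqref{eq:mono} gives
\begin{equation}\label{eq:rows}
\sum_j\varepsilon^g_{i,j}=0 .
\end{equation}
For $\xi>0$, put
$$T_g(\xi)=\xi\sum_{j\ne\beta_g}\sum_{i\in\X_g}b_j\,\varepsilon^g_{i,j}\,(\cS_{b_j}\phi^g_i)(\xi).$$

\begin{lemma}\label{lem:const}
Each function $T_g$ is constant.
\end{lemma}

\begin{proof}
Subtracting the balance equations of the two networks gives
$$\Delta_eL^e+\rho_e=0,\qquad\rho_e=\sum_{e'}\tilde G_{e',e}\Delta_{e'}+\sum_{e'}H_{e',e}\pi_{e'} .$$
The second sum is made of terms $H^g_{e'_g,e_g}\pi_{e'}$ in which $e'$ agrees with $e$ off the coordinate $g$. Only $e'\in\prod_h\X_h$ contribute. By \eqref{eq:freeze} and Lemma \ref{lem:weights}, on $[0,1/2]$,
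\begin{equation}\label{eq:source}
\br{|H^g_{e'_g,e_g}|\pi_{e'}}_s\le C\eta\prod_{h\ne g}w^h_{e_h}.
\end{equation}

We first bound the discrepancy itself. As $\mu=\tilde\mu$, we have $\sum_e\Delta_e=0$ at every point $(m,p)$, and so $|\Delta_\beta|\le\sum_{e\ne\beta}|\Delta_e|$. Let $X(s)=\sum_{e\ne\beta}\br{|\Delta_e|}_s$. Then \eqref{eq:kato} and \eqref{eq:source} give
$$-X'\le-(\kappa-C)X+C\eta\qquad\text{on }[0,1/2].$$
By Lemma \ref{lem:exc}(a), $X=O(\eta/N)$ on $[0,1/4]$. So the first sum in $\rho_e$ contributes $O(\eta/N)$ to $\br{\rho_e}_s$ on this interval.

The right side of \eqref{eq:source} is also $O(\eta/N)$, unless $e_h=\beta_h$ for all $h\ne g$. Thus, if two or more promoters are below their top states in $e$, Lemma \ref{lem:exc}(b) gives $N\br{\Delta_e}_0/\eta\to0$. If $e=[g,j]$ with $j\ne\beta_g$, then \eqref{eq:freeze} and Lemma \ref{lem:weights} give
$$\br{\rho_e}_{\tau/N}/\eta\to\sum_{i\in\X_g}\varepsilon^g_{i,j}\phi^g_i(\zeta_ge^{\lambda_g\tau}),$$
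and Lemma \ref{lem:exc}(b) yields
$$N\br{\Delta_{[g,j]}}_0/\eta\to\lambda_g^{-1}\sum_{i\in\X_g}\varepsilon^g_{i,j}(\cS_{b_j}\phi^g_i)(\zeta_g).$$

Now we use $\mu=\tilde\mu$ a second time. By \eqref{eq:total}, $\sum_e\kappa_e(0)\br{\Delta_e}_0=0$. Here $\kappa_\beta=0$, $\kappa_e(0)=O(N)$, and $\kappa_{[g,j]}(0)=Nb_j\lambda_g\zeta_g$. Dividing by $\eta$ and taking the limit, we obtain $\sum_gT_g(\zeta_g)=0$. The functions $T_g$ do not depend on $\zeta$, and $\zeta\in(0,\infty)^d$ was arbitrary. Hence each $T_g$ is constant.
\end{proof}

\subsection{Hyperlogarithms and completion of the proof}
For $b>0$, let $(J_bF)(t)=\int_0^tF(r)\,dr/(b+r)$. To a word $\mathbf b=b^{(1)}\cdots b^{(n)}$ in positive letters, associate the hyperlogarithm $\ell_{\mathbf b}=J_{b^{(n)}}\cdots J_{b^{(1)}}1$. The empty word gives the function $1$. The following lemma is classical (cf. \cite{DDMS} and Lemma 3.3.5 of \cite{Panzer}). We recall its short proof.

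\begin{lemma}\label{lem:hyper}
The functions $\ell_{\mathbf b}$ are linearly independent over the rational functions of $t$.
\end{lemma}

\begin{proof}
Otherwise, take a nontrivial relation $\sum r_{\mathbf b}\ell_{\mathbf b}=0$ whose longest words have the least possible length $n\geq1$ and, subject to this, are as few as possible. Normalize it so that a word $\mathbf b^*$ of length $n$ has coefficient $1$. Differentiation gives a relation with coefficients $r_{\mathbf b}'+\sum_br_{\mathbf bb}/(b+t)$. It has fewer words of length $n$, so all these coefficients vanish. Hence $r_{\mathbf b}$ is constant for words of length $n$. Taking for $\mathbf b$ the word $\mathbf b^*$ without its last letter, we find that $r'_{\mathbf b}$ has a nonzero residue. This is impossible for the derivative of a rational function.
\end{proof}

Fix $g$ and drop it from the notation. For $F$ continuous and of polynomial growth, write $\widehat F(\xi)=\xi\int_0^\infty e^{-\xi t}F(t)dt$. Then $\widehat 1=1$, and Fubini's theorem gives
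\begin{equation}\label{eq:laplace}
(\cS_b\widehat F)(\xi)=\int_0^\infty e^{-\xi t}\frac{F(t)}{b+t}\,dt=\widehat{J_bF}(\xi).
\end{equation}
By \eqref{eq:phi}, it follows that $\phi_i=\widehat{I_i}$, where $I_{\beta_g}=1$ and, for $i\ne\beta_g$, $I_i$ is a nonempty combination with positive coefficients of hyperlogarithms whose last letter is $b_i$. The letters $b_i$ are distinct. So, by Lemma \ref{lem:hyper}, the functions $I_i$, $i\in\X_g$, are linearly independent over the rational functions.

By \eqref{eq:laplace} again, $T_g=\widehat F$, where
$$F(t)=\sum_{i\in\X_g}r_i(t)I_i(t),\qquad r_i(t)=\sum_{j\ne\beta_g}\frac{b_j\varepsilon_{i,j}}{b_j+t}.$$
By Lemma \ref{lem:const} and uniqueness of Laplace transforms, $F$ is constant. Hence $r_i=0$ for $i\ne\beta_g$, and $r_{\beta_g}$ is constant. As $r_{\beta_g}$ vanishes at infinity, it too is zero. The poles $-b_j$ are distinct, so $\varepsilon_{i,j}=0$ for all $i$ and all $j\ne\beta_g$. By \eqref{eq:rows}, also $\varepsilon_{i,\beta_g}=0$.

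This holds for every $g$, although the numbers $\varepsilon^g_{i,j}$ are not all zero. The contradiction proves Theorem \ref{thm:hill}. \qed

\section{Two-state promoters and proof of Theorem \ref{thm:two}}
\label{sec:two}

The first assertion is Proposition \ref{prop:const}. So gene $g$ has the same two states in both networks, which we call on and off. Let $b>0$ be the difference of their transcription rates. Let $k_+(p)$ and $k_-(p)$ be the rates of switching on and off; both are bounded below in the first network. Let $\pi_\on$ and $\pi_\off$ be the sums of $\pi_e$ over the states with $e_g$ on and off.

Start the flow from $(z_g,y_g)=(z,1/z)$ and $(z_h,y_h)=(1,1)$ for $h\ne g$. Limits in this section are as $z\to\infty$. Divide $W_s$ by a constant so that $\br\mu_0=1$, and let $\Q$ be the probability measure $W_0\pi$. Now $\kappa_e(s)$ equals $0$ if $e_g$ is on, and $bu_g(s)$ if $e_g$ is off. We have $u_g(s)\geq cz$ on $[0,3]$, and $u_g(s)\geq-1$ for all $s$.

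\subsection{Upper bounds}
Choose $\vartheta>1$ with $\alpha_h(\vartheta-1)<\delta_h/2$ for all $h$, and let $V=\prod_{h\ne g}2^{m_h}\vartheta^{p_h}$. Then
\begin{equation}\label{eq:lyap}
\frac{L^eV}V=\sum_{h\ne g}\Big\{e_h-\big(\delta_h/2-\alpha_h(\vartheta-1)\big)m_h-\gamma_h(1-1/\vartheta)p_h\Big\}.
\end{equation}
So for every $K$ there is $C_K$ with $L^eV\le-KV+C_K$ for all promoter states $e$.

\begin{lemma}\label{lem:up}
We have $\br{V\mu}_s\le C$ on $[0,3]$, and $\br{V\pi_\off}_s+\br{V\tilde\pi_\off}_s\le C/z$ on $[0,2]$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:tr} over the states with $e_g$ on gives
$$-\br{\pi_\on}_s'=\br{k_+\pi_\off}_s-\br{k_-\pi_\on}_s\geq c\br\mu_s-K_0\br{\pi_\on}_s$$
for a constant $K_0>0$. Hence $\int_0^\infty e^{-K_0s}\br\mu_sds\le1/c$. Next, sum \eqref{eq:tr} with the weight $V$ over all states, and take $K=K_0+b$. This gives $-\br{V\mu}_s'\le-K_0\br{V\mu}_s+C\br\mu_s$. For fixed $z$, the function $\br{V\mu}_s$ is bounded in $s$. Integrating from $s$ to infinity, we get $\br{V\mu}_s\le Ce^{K_0s}$.

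Finally, summing over the states with $e_g$ off gives
$$-\br{V\pi_\off}_s'\le-cz\br{V\pi_\off}_s+C\br{V\mu}_s\qquad\text{on }[0,3].$$
The same inequality holds for $\tilde\pi_\off$, since $\tilde\mu=\mu$. Integration gives the second bound.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:low}
For each $p\in\N_0^d$ there is $c_p>0$ such that, for large $z$,
$$\Q(E_g\ \on,\ P=p)\geq c_p,\qquad\Q(E_g\ \off,\ P=p)\geq c_p/z .$$
\end{lemma}

\begin{proof}
Let $\chi$ denote a joint state $(e_h,m_h,p_h)_{h\ne g}$ of the other genes. Let $\Theta_\chi(s)$ be the mass under $W_s\pi$ of the event that $E_g$ is on and the other genes are in state $\chi$. Apply the generator to $W_s$ times the indicator of this event. For each possible transition $\chi'\to\chi$, we obtain
\begin{equation}\label{eq:chain}
-\Theta_\chi'\geq-C_\chi\Theta_\chi+c_{\chi',\chi}\Theta_{\chi'},
\end{equation}
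where $c_{\chi',\chi}>0$ because the network has basal rates. By \eqref{eq:total}, $\br\mu_1\geq1$. By Lemma \ref{lem:up}, there is then a fixed finite set which, for each large $z$, contains some $\chi'$ with $\Theta_{\chi'}(1)\geq c$. Every $\chi$ can be reached from $\chi'$. Integrating \eqref{eq:chain} along a path, we get $\liminf\Theta_\chi(0)>0$ for every $\chi$.

We turn to gene $g$, and drop the index from its constants. By \eqref{eq:tail}, for each fixed $t$,
$$\log\EE_\Q e^{tM_g}=\sigma z(e^t-1)+o(z),\qquad\sigma=\beta A(-\alpha/\gamma).$$
Hence $M_g/z\to\sigma$ in $L^1(\Q)$, by Chernoff bounds. Since $1-e^{-\gamma s}<\gamma s$, formula \eqref{eq:Lambda} gives $\sigma>\beta/(\delta+\alpha)$. Stationarity, applied to $W_0$, gives $\gamma(z-1)\EE_\Q P_g\le(\delta+\alpha)\EE_\Q M_g$. So $P_g$ is tight under $\Q$.

Fix $\chi$, and let $q_k$ be the $\Q$-probability that $E_g$ is on, $P_g=k$, and the other genes are in state $\chi$. Multiply the balance equations on this event by $W_0/z$ and sum over $m_g$. Promoter switches and moves of the other genes contribute $O(1/z)$. What remains is
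$$\gamma(k+1)q_{k+1}=\big((\delta+\alpha)\sigma-\beta\big)q_k+o(1).$$
The coefficient on the right is positive, $P_g$ is tight, and $\sum_kq_k=\Theta_\chi(0)$ is bounded below. Therefore $\liminf q_k>0$ for every $k$. This proves the first bound.

For the second, let $e$ have $e_g$ on, and let $e^-$ be the same state with $e_g$ off. The balance equation at $(e^-,m,p)$ implies
$$C\Big(1+\sum_h(m_h+p_h)\Big)\pi_{e^-}(m,p)\geq k_-(p)\pi_e(m,p).$$
Fix $p$ and a compatible $\chi$, multiply by $W_0$, and sum over $m_g\le2\sigma z$. As $\Q(M_g>2\sigma z)\to0$, the bound on $q_k$ gives the claim.
\end{proof}

\subsection{Completion of the proof}
We begin with a flux balance of the kind used in \cite{Wittenstein}. Apply the generator to $v^{m_g}$ times the indicator that the protein vector equals $p$, where $v>0$. This function does not involve the promoters. Stationarity expresses
$$(v-1)\,\EE\big[E_gv^{M_g};P=p\big]$$
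in terms of $\mu$ and the constants $\delta_g,\alpha_h,\gamma_h$ alone. Since $E_g$ takes the same two values in both networks, it follows that $(E_g,M_g,P)$ has the same stationary law in both.

Next, apply the two generators to $W_0$ times the indicator that $E_g$ is off and $P=p$, and subtract the resulting identities. Every term which is determined by the law of $(E_g,M_g,P)$ and the constants cancels. Only the switching of gene $g$ and the translation of the other genes remain. With $D=\tilde\pi_\off-\pi_\off$ and $D_h(p)=\sum_mm_hW_0(m,p)D(m,p)$, we get
\begin{align}
&(\tilde k_--k_-)(p)\,\Q(E_g\ \on,\ P=p)-(\tilde k_+-k_+)(p)\,\Q(E_g\ \off,\ P=p)\nonumber\\
&\hspace{4cm}=\sum_{h\ne g}\alpha_h\big\{D_h(p)-D_h(p-1_h)\big\},\label{eq:key}
\end{align}
where $D_h(p-1_h)=0$ if $p_h=0$. Since $m_h\le V$, the right side is at most $C\br{V|D|}_0$ in absolute value.

By Lemma \ref{lem:up}, the right side of \eqref{eq:key} and the second term on the left are $O(1/z)$. By Lemma \ref{lem:low}, it follows that $\tilde k_-(p)=k_-(p)$ for every $p$.

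This equality improves the bound on $D$. Let $e^0$ have $g$th entry $\min\X_g$ and all other entries zero. Summing \eqref{eq:balance} over the states with $e_g$ off gives
$$\pi_\off L^{e^0}+k_-\mu-(k_++k_-)\pi_\off+\rho^0=0,$$
where the transcription of the other genes is collected in
$$\rho^0(m,p)=\sum_{h\ne g}\ \sum_{e:\,e_g\ \off}e_h\big\{\pi_e(m-1_h,p)-\pi_e(m,p)\big\}.$$
When we subtract this from the corresponding equation of the second network, the term $k_-\mu$ cancels. Thus $DL^{e^0}+\rho=0$, where by Lemma \ref{lem:up},
$$\br{V|\rho|}_s\le C\br{V(\pi_\off+\tilde\pi_\off)}_s\le C/z\qquad\text{on }[0,2].$$
By \eqref{eq:lyap}, $L^{e^0}V\le0$. So \eqref{eq:kato} gives $-\br{V|D|}_s'\le-cz\br{V|D|}_s+C/z$ on $[0,2]$, and hence $\br{V|D|}_0\le C/z^2$.

Now \eqref{eq:key} and Lemma \ref{lem:low} give $|\tilde k_+(p)-k_+(p)|\,c_p/z\le C/z^2$. Letting $z\to\infty$, we obtain $\tilde k_+(p)=k_+(p)$. This proves Theorem \ref{thm:two}. \qed

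\section{Summary and conclusion}
\label{sec:conc}

Given the mRNA degradation rates, the stationary distribution of mRNA and protein counts determines a network of hidden multistate promoters with bounded feedback of Hill type. For on-off promoters with basal rates, it determines feedback of any bounded form. In these models, then, time series and interventions are not needed in principle to find the direction of regulation, feedback loops, or the number of promoter states. The estimation and model selection problems posed for one gene in \cite{LST} are well defined for whole networks when both species are read.

The results concern exact distributions. The proofs use the far tails of $\mu$, and they give neither a practical estimator nor a useful bound on the number of cells required. They also use both species, so the question in \cite{LST} about the mRNA level alone is not addressed here, and they do not give a stick-breaking formula in the presence of feedback.

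Several cases are outside our hypotheses. These are promoters with repeated transcription rates, such as refractory promoters, unbounded mass-action switching rates, and feedback of arbitrary form on promoters with three or more states. It would also be interesting to know whether, in a connected network, the ratios of the mRNA degradation rates are themselves determined by the snapshot.

\end{document}
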